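\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\tree}{{\rm tree}}
\newcommand{\Res}{\mathop{\rm Res}}
\numberwithin{equation}{section}

\title{Recursion and Uniqueness for the Rational Terms\\ of QCD Matrix Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

On-shell recursion~\cite{BCFW} builds a tree amplitude from its poles. The momenta are made to depend on a complex parameter $z$, and Cauchy's theorem gives
\begin{equation}
A(0)=-\sum_\alpha \Res_{z=z_\alpha}\frac{A(z)}{z}\,.
\label{cauchy}
\end{equation}
For this to be useful, $A(z)$ must vanish at infinity and every residue must be known.

Bern, Bjerrum-Bohr, Dunbar and Ita~\cite{BBDI,BBDItalk} applied the method to the coefficients of one-loop integrals, with the aim of obtaining QCD amplitudes without integration. Their recursion requires the unitarity cuts to satisfy certain criteria. It gave the logarithms of the split-helicity amplitudes and left the rational terms open. The coefficients can now be extracted from tree amplitudes for any helicities~\cite{Coefficients}, so we concentrate on the rational terms.

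Recursion for these~\cite{BDKrec} meets two obstacles. The amplitude need not vanish at large $z$. In addition, complex two-particle channels contain double poles and ``unreal'' poles which real factorisation does not predict. Berger et al.~\cite{Berger} work around both obstacles with pairs of shifts, relying on empirically observed properties, and this approach was automated in ref.~\cite{BlackHat}. Augmented recursion~\cite{Augmented} obtains the missing residues from off-shell currents. Alternatively one may abandon recursion and compute the cuts in $D$ dimensions~\cite{Ddim}.

An older method is to look for a rational function with the correct \emph{real} collinear limits~\cite{BCDK,Z4}. Its weakness is that the answer might not be unique, and at five points it is not. Bern, Dixon and Kosower suggested in 1996 that it is unique beyond five points~\cite{BDK96}. We know of no proof in the literature.

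In this paper we show that real factorisation suffices for all $n\ge 6$ and all helicities. There are two results.

\medskip\noindent
{\bf A} \ We prove the uniqueness conjecture, for planar amplitudes at any loop order and with two-particle poles of any order. Once the multi-particle poles are correct and the spurious poles cancel, the rational terms of a gluon amplitude are fixed by just \emph{three} of its $n$ collinear limits.

\medskip\noindent
{\bf B} \ We obtain a recursion relation for the rational terms of every one-loop gluon amplitude. It places no condition on the cuts, has no boundary term, and contains no two-particle channel.

\medskip
Both follow from varying the energies of the particles at fixed directions. The corresponding shift was introduced for tree amplitudes of effective theories by Cheung et al.~\cite{SoftRec}, and combined with non-vanishing soft theorems in ref.~\cite{LuoWen}. Uniqueness from soft limits at tree level was studied in ref.~\cite{Rodina}. The closest argument to ours is Li's reconstruction of tree amplitudes from the singularities of celestial amplitudes~\cite{Li}. It also uses polynomials in the energies, but takes full expansions on both complex collinear branches as input. Such data are what is lacking at loop level, and here only leading real limits are used.

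\section{Decomposition and Factorisation of QCD Amplitudes}

The colour-ordered one-loop gluon amplitudes with a particle of spin $J$ in the loop can be written as~\cite{FiveGluon}
\begin{equation}
A_n^{[1]}=A_n^{{\cal N}=4}-4A_n^{{\cal N}=1\,{\rm chiral}}+A_n^{[0]},\qquad
A_n^{[1/2]}=A_n^{{\cal N}=1\,{\rm chiral}}-A_n^{[0]}.
\end{equation}
The supersymmetric terms are determined by four-dimensional cuts~\cite{BDDK}. For the unrenormalised scalar loop we write
\begin{equation}
A_n^{[0]}=c_\Gamma\Big[\Big(\frac1{3\epsilon}+\frac89\Big)A_n^\tree+F_n\Big]+O(\epsilon),
\qquad F_n=C_n+R_n\,,
\label{defF}
\end{equation}
where $c_\Gamma$ is the usual loop factor. The cut part $C_n$ is a sum of logarithms, their products, dilogarithms and $\pi^2$, with algebraic coefficients known from the cuts. The remainder $R_n$ is a rational function of the spinors, of mass dimension $4-n$. Our convention is $\ab{ij}[ji]=s_{ij}$.

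The recursion will use three established properties of $F_n$.

\medskip\noindent
{\bf (F1)} \ Scalar loops do not correct the soft factor~\cite{Soft}. If both spinors of leg $s$ are multiplied by $\sqrt\omega$ and $\omega\to0$, then
\begin{equation}
F_n=\frac{S_s}{\omega}\,F_{n-1}+o(1/\omega),\qquad
S_{s^+}=\frac{\ab{ab}}{\ab{as}\ab{sb}},\quad
S_{s^-}=-\frac{[ab]}{[as][sb]},
\label{soft}
\end{equation}
where $a=s-1$, $b=s+1$, and leg $s$ is omitted from $F_{n-1}$.

\medskip\noindent
{\bf (F2)} \ Let $P$ be a sum of consecutive momenta, with at least three legs on each side of the channel. As $P^2\to0$, $A_n^{[0]}$ factorises into loop times tree, tree times loop, and two trees times a factorisation function~\cite{BernChalmers}. For a scalar this function is the vacuum polarisation, $-c_\Gamma[\frac1{3\epsilon}+\frac89+\frac13\ln(\mu^2/(-P^2))]$~\cite{Berger}. With eq.~(\ref{defF}) this gives
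\begin{equation}
F_n=\frac{i}{P^2}\sum_{h=\pm}\Big[F_LA_R^\tree+A_L^\tree F_R-\frac13\ln\Big(\frac{\mu^2}{-P^2}\Big)A_L^\tree A_R^\tree\Big]+o(1/P^2),
\label{multi}
\end{equation}
where $h$ is the helicity of the exchanged gluon.

\medskip\noindent
{\bf (F3)} \ Apart from those at vanishing spinor products, all other poles of $C_n$ and $R_n$ are spurious. They cancel in $F_n$ on the physical sheet~\cite{BDKrec,BlackHat}.

\medskip
Sections~\ref{sec:energy} and~\ref{sec:unique} concern rational functions only and are independent of these properties.

\section{Amplitudes as Functions of the Energies}
\label{sec:energy}

We separate each momentum into an energy and a direction,
\begin{equation}
\lambda_i=\sqrt{\omega_i}\,\xi_i,\qquad
\bar\lambda_i=\sqrt{\omega_i}\,\bar\xi_i,\qquad
k_i=\omega_iq_i,\qquad q_i=\xi_i\bar\xi_i\,.
\end{equation}
For real momenta $\bar\xi_i=\xi_i^*$ and $\omega_i$ is real, being negative for an incoming leg. We fix generic real directions, so that any four of the $q_i$ are linearly independent. The allowed energies then form a vector space
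\begin{equation}
E=\Big\{\omega:\ \sum_i\omega_iq_i=0\Big\},\qquad \dim E=n-4\,.
\end{equation}
Suppose $n\ge6$. Setting two energies to zero leaves at least four directions, and hence a subspace of dimension $n-6$. The $\omega_s$ are therefore non-zero and \emph{pairwise non-proportional} linear forms on $E$. This is the property which fails at five points, where $E$ is a line.

On $E$ a spinor product is a constant times $\sqrt{\omega_i\omega_j}$. Two-particle poles, of whatever order, are thus seen only as soft poles.

Let $X$ be a rational function of the spinors, with helicities $h_i\in\frac12\mathbb Z$ and mass dimension $d$, whose only poles are at vanishing spinor products. Then $X$ is a polynomial in the spinors divided by a product of spinor products.\footnote{The variety $\sum_i\lambda_i\bar\lambda_i=0$ is a complete intersection. It is singular only where all $\lambda_i$ are parallel and all $\bar\lambda_i$ are parallel, which has codimension $2n-5\ge2$. It is therefore normal, and a rational function on it without poles is a polynomial.} In each monomial of this expression the net degrees in $\bar\lambda_i$ and $\lambda_i$ differ by $2h_i$. The power of $\omega_i$ therefore lies in $h_i+\mathbb Z$.

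Choose $p_s\in h_s+\mathbb Z$. Then $X\prod_s\omega_s^{p_s}$ is a Laurent polynomial in the energies. Its only possible poles on $E$ are the $n$ distinct hyperplanes $\omega_s=0$. If it is bounded near a generic point of each of them, it is a polynomial. This proves our first lemma.

\medskip\noindent
{\bf Lemma 1.} \emph{Let $n\ge6$. If $X=O(|\omega_s|^{-p_s})$ in the soft limit of each leg $s$, then $X\prod_s\omega_s^{p_s}$ is a homogeneous polynomial on $E$ of degree $d+\sum_sp_s$. If this degree is negative, $X=0$.}

\medskip
Colour ordering has played no role so far. For gluons, take $d=4-n$ and suppose that $X$ has at most simple soft poles. If five of these are absent, the degree is at most $-1$ and $X$ vanishes. Five soft limits therefore suffice to remove any such ambiguity, for any colour structure.

\section{Uniqueness of the Rational Terms}
\label{sec:unique}

We now suppose that $X$ is colour ordered, so that its only poles are at $\ab{i\,i{+}1}=0$ and $[i\,i{+}1]=0$. They may have any order. In the real, time-like collinear limit $i\parallel i+1$ both products are of size $\delta=\sqrt{s_{i,i+1}}$. We assume that, for generic values of the remaining kinematics,
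\begin{equation}
X=O(\delta^{-c_i}),\qquad c_i\in\mathbb Z\,.
\label{coll}
\end{equation}
This is much weaker than a bound on the complex poles. For example, $([12]/\ab{12})^m$ has $c_1=0$ for every $m$. Nevertheless it controls the soft limits, because a leg has only two neighbours.

To see this, take $n\ge6$ and a leg $s$, with $a=s-1$ and $b=s+1$. Fix generic real directions for the other $n-1$ legs, and generic real energies for $n-5$ of them. Solve momentum conservation for the remaining four energies. These are affine functions of $k_s$ which do not vanish at $k_s=0$. Then $X$ depends only on the two spinors of leg $s$, for which we use the four linear coordinates
\begin{equation}
\alpha=\ab{\xi_a\lambda_s},\quad \bar\alpha=[\bar\xi_a\bar\lambda_s],\quad
\beta=\ab{\xi_b\lambda_s},\quad \bar\beta=[\bar\xi_b\bar\lambda_s]\,.
\end{equation}
These are the only factors in the denominator of $X$ which vanish near the origin. Hence $X$ has a convergent expansion there,
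\begin{equation}
X=\sum_{j,k,l,m\ge-M}x_{jklm}\,\alpha^j\bar\alpha^k\beta^l\bar\beta^m ,
\label{laurent}
\end{equation}
for some $M$. Real momenta have $\bar\alpha=\sigma\alpha^*$ and $\bar\beta=\sigma\beta^*$, where $\sigma=\pm1$ is determined by the sign of $\omega_s$.

Give $\omega_s$ the sign of $\omega_a$, and let $\alpha=\rho e^{i\varphi}\to0$ at fixed small $\beta\ne0$. This is the time-like limit $a\parallel s$, with $\delta$ of order $\rho$. Let $\nu$ be the least value of $j+k$ occurring in eq.~(\ref{laurent}). Then
\begin{equation}
X=\rho^{\nu}\sum_{j+k=\nu}\ \sum_{l,m}x_{jklm}\,\sigma^{k+m}e^{i(j-k)\varphi}\beta^l\beta^{*m}+O(\rho^{\nu+1})\,.
\end{equation}
The functions of $\varphi$ and $\beta$ in this sum are linearly independent, so the sum is non-zero at a generic point. Eq.~(\ref{coll}) therefore gives $\nu\ge-c_{s-1}$. Applying the same argument to $s\parallel b$, we find that every term of eq.~(\ref{laurent}) satisfies
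\begin{equation}
j+k\ge-c_{s-1},\qquad l+m\ge-c_s\,.
\end{equation}
In the soft limit all four coordinates scale as $\sqrt{\omega_s}$. Adding the two inequalities gives
\begin{equation}
X=O\big(|\omega_s|^{-(c_{s-1}+c_s)/2}\big)\,.
\end{equation}
Only powers of $\omega_s$ in $h_s+\mathbb Z$ can occur, so the exponent may be rounded accordingly. Lemma~1 now yields the following.

\medskip\noindent
{\bf Theorem 1.} \emph{Let $n\ge6$. Let $X\ne0$ be a rational function with helicities $h_s$ and mass dimension $d$, having only adjacent two-particle poles and obeying eq.~(\ref{coll}). Let $p_s$ be the largest element of $h_s+\mathbb Z$ not exceeding $\frac12(c_{s-1}+c_s)$. Then}
\begin{equation}
\sum_{i=1}^nc_i\ \ge\ \sum_{s=1}^np_s\ \ge\ -d\,.
\label{bound}
\end{equation}

In particular, a function of negative dimension which is finite in every real collinear limit vanishes. This is the conjectured uniqueness. The bound is attained by the Parke--Taylor amplitude $\ab{12}^3/(\ab{23}\cdots\ab{n1})$, which has $c_1=-3$, all other $c_i=1$, and $d=4-n$.

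Fewer than $n$ limits are needed. Take $d=4-n$ and all $c_i\le1$. If five of the $c_i$ are at most zero, then $\sum_ic_i\le n-5$, which contradicts eq.~(\ref{bound}). For gluons $p_s$ is an integer, so a single finite limit $i\parallel i+1$ forces \emph{both} $p_i\le0$ and $p_{i+1}\le0$. If five legs are covered in this way, then $\sum_sp_s\le n-5$, which is again a contradiction. We apply this to the difference between an amplitude and a candidate for it.

\medskip\noindent
{\bf Corollary.} \emph{Let $A$ be the finite part of a planar colour-ordered amplitude of $n\ge6$ massless quarks and gluons, at any loop order. Let $A'$ have the same helicities and dimension, and suppose that}
\begin{enumerate}
\item[(i)] \emph{$A-A'$ is rational, with no multi-particle or spurious poles;}
\item[(ii)] \emph{$A$ and $A'$ grow at most like $1/\delta$, up to logarithms, in each adjacent real collinear limit;}
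\item[(iii)] \emph{their $1/\delta$ terms agree in five of these limits.}
\end{enumerate}
\emph{Then $A'=A$. For a gluon amplitude it is enough that (iii) hold for a set of pairs containing five different legs, such as the three limits $1\parallel2$, $3\parallel4$ and $5\parallel6$.}

\medskip
Checking the real factorisation of a candidate with the correct cuts and no spurious poles is thus a proof that it is the amplitude, however the candidate was found.

\section{Recursion for the Non-supersymmetric Parts of QCD Amplitudes}

To construct $R_n$ we move along a line in $E$. Choose generic numbers $a_i$ with $\sum_ia_ik_i=0$ and make the shift~\cite{SoftRec}
\begin{equation}
\lambda_i\to\sqrt{1-a_iz}\;\lambda_i,\qquad
\bar\lambda_i\to\sqrt{1-a_iz}\;\bar\lambda_i\,.
\label{shift}
\end{equation}
For $n\ge6$ the $a_i$ are non-zero and distinct, by section~\ref{sec:energy}. Since gluons have integer helicity, $R_n(z)$ is rational in $z$.

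The behaviour at infinity follows from dimensional analysis. Regarded as a function of the rescaling factors, $R_n$ obeys
\begin{equation}
R_n(\{1-a_iz\})=(-z)^{4-n}R_n(\{a_i-1/z\})=O(z^{4-n}),
\label{largez}
\end{equation}
because the momenta $a_ik_i$ form a generic kinematic point. Eq.~(\ref{cauchy}) therefore holds for $R_n$ with no boundary term, whatever the helicities.

The shift multiplies each spinor product by a factor, so it never reaches a collinear configuration. The poles $z_\alpha$ are of three types. For each we define $\Phi_\alpha(z)$ to be the singular term of $F_n(z)$.
\begin{itemize}
\item Leg $s$ is soft at $z_s=1/a_s$. By eq.~(\ref{soft}), $\Phi_\alpha=S_sF_{n-1}(z_s)/(1-a_sz)$. Here $S_s$ is unshifted, since it does not depend on the energies of the neighbouring legs.
\item A multi-particle invariant $P^2(z)=P^2(1-z/z_+)(1-z/z_-)$ vanishes at $z_\pm$. Then $\Phi_\alpha$ is the pole term of eq.~(\ref{multi}), with the sub-amplitudes evaluated at $z_\pm$.
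\item A coefficient in $C_n(z)$ has a spurious singularity. By (F3), $\Phi_\alpha=0$.
\end{itemize}
A generic line crosses each of these hypersurfaces transversally and at generic points. In all three cases
\begin{equation}
R_n(z)+C_n(z)-\Phi_\alpha(z)=o\big(1/(z-z_\alpha)\big)\,.
\label{local}
\end{equation}
The functions $C_n$ and $\Phi_\alpha$ have expansions in powers of $z-z_\alpha$ and $\ln(z-z_\alpha)$. Eq.~(\ref{local}) says that the polar part of $C_n-\Phi_\alpha$ is minus that of $R_n$. This includes any higher-order poles, which cancel between $R_n$ and $C_n$.

In particular, this polar part is free of logarithms and is algebraic along the hypersurface. We may compute it where (F1)--(F3) apply and then continue it along the hypersurface to the complex point $z_\alpha$. The result is independent of the path. Substituting in eq.~(\ref{cauchy}) gives our second result.

\medskip\noindent
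{\bf Theorem 2.} \emph{Given (F1)--(F3), for every $n\ge6$ and every helicity configuration,}
\begin{equation}
R_n=\sum_\alpha\Res_{z=z_\alpha}\frac{C_n(z)-\Phi_\alpha(z)}{z}\,.
\label{exact}
\end{equation}
\emph{The right-hand side contains only the four-dimensional cut part, tree amplitudes, and one-loop amplitudes with between four and $n-1$ legs.}

\medskip
The recursion therefore starts from the known four- and five-gluon amplitudes~\cite{FourGluon,FiveGluon}. Three-point vertices, the source of the double and unreal poles, never appear.

Since the transcendental terms cancel in each residue, it is customary to discard them at the outset~\cite{BDKrec,BlackHat}. Let $\{C_n\}_\alpha$ be the expansion of $C_n(z)$ about $z_\alpha$ with all remaining logarithms, dilogarithms and powers of $\pi$ deleted. Evaluating the simple poles of the $\Phi_\alpha$ then puts eq.~(\ref{exact}) in the form
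\begin{align}
R_n={}&\sum_{s=1}^nS_s\,R_{n-1}(z_s)\nonumber\\
&+\sum_{P}\sum_{h}\sum_{\pm}\frac{i}{P^2\,(1-z_\pm/z_\mp)}
\Big[R_LA_R^\tree+A_L^\tree R_R\Big]_{z=z_\pm}\nonumber\\
&+\sum_\alpha\Res_{z=z_\alpha}\frac{\{C_n(z)\}_\alpha}{z}\,.
\label{recursion}
\end{align}
In the first line the momenta are $(1-a_i/a_s)k_i$. The second line counts each multi-particle channel once, and the square roots in $z_\pm$ cancel between the two roots. The third line runs over poles of all three types.

The step from eq.~(\ref{exact}) to eq.~(\ref{recursion}) presupposes that the deleted terms cannot add up to a non-zero algebraic function on the hypersurface. When only single logarithms occur, this is a theorem. At an algebraic kinematic point the deleted terms are a linear form in logarithms of algebraic numbers, with algebraic coefficients. Such a form is either zero or transcendental~\cite{Baker}, and algebraic points are dense. For dilogarithms we have not proved this standard assumption. Theorem~2 does not use it.

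The fall-off in eq.~(\ref{largez}) is faster than we need. We may multiply the summand of eq.~(\ref{exact}) by any polynomial $w(z)$ of degree at most $n-5$ with $w(0)=1$. Taking $w$ to be a product of $n-5$ factors $1-a_iz$ removes all but five of the soft terms $\Phi_\alpha$. The same freedom gives $n-5$ identities which can serve as checks on a calculation,
\begin{equation}
\sum_\alpha\Res_{z=z_\alpha}z^p\big[C_n(z)-\Phi_\alpha(z)\big]=0,\qquad 0\le p\le n-6\,.
\end{equation}

\section{Split-Helicity Amplitudes}

For $A_n^{[0]}(1^-,\ldots,r^-,(r+1)^+,\ldots,n^+)$ the cut part contains only logarithms,
\begin{equation}
C_n=\sum_je_j\ln(-t_j/\mu^2),
\end{equation}
where the $t_j$ are invariants of consecutive momenta. The coefficients $e_j$ were found for all $n$ and $r$ in ref.~\cite{BBDI}. Each $t_j(z)$ is quadratic in $z$, so the last line of eq.~(\ref{recursion}) is explicit:
\begin{equation}
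\{C_n(z)\}_\alpha=\sum_je_j(z)\sum_{\substack{t_j(\zeta)=0\\ \zeta\ne z_\alpha}}
\ln\Big(1+\frac{z-z_\alpha}{z_\alpha-\zeta}\Big),
\label{split}
\end{equation}
with each logarithm understood as its power series.

The recursion closes on this family if we include $r=0,1$ and their conjugates. Removing a soft leg preserves the split form. In a multi-particle channel, a loop sub-amplitude can fail to be split only if the tree on the other side has all its helicities equal, and such a tree vanishes. No dilogarithms appear at any stage, so the extra assumption of the last section is not needed. Eqs.~(\ref{recursion}) and~(\ref{split}) thus give the rational terms of all split-helicity amplitudes without integration, as was hoped for in ref.~\cite{BBDItalk}.

As a check, consider $r=0$. There are no cuts and no multi-particle poles, so only the first line of eq.~(\ref{recursion}) survives. The known amplitude~\cite{BCDK} is proportional to
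\begin{equation}
\frac{H_n}{\ab{12}\ab{23}\cdots\ab{n1}},\qquad
H_n=\sum_{i<j<k<l}\ab{ij}[jk]\ab{kl}[li]\,.
\end{equation}
Under the shift the denominator acquires the factor $\prod_i(1-a_iz)$. The numerator $H_n(z)$ is a quartic polynomial which reduces to $H_{n-1}$ at each $z_s$. The recursion then reads
\begin{equation}
H_n(0)=\sum_{s=1}^nH_n(z_s)\prod_{i\ne s}\frac{z_i}{z_i-z_s}\,.
\end{equation}
This is Lagrange's interpolation formula, which is exact for a quartic.

\section{Summary of the Ambiguities}

It is natural to ask whether the conditions for uniqueness can be relaxed. Table~\ref{tab} shows what happens when each is dropped. We use
\begin{equation}
\varepsilon(abcd)=\varepsilon_{\mu\nu\rho\sigma}k_a^\mu k_b^\nu k_c^\rho k_d^\sigma,\qquad
\phi=\frac{[12][34][56]}{\ab{12}\ab{34}\ab{56}}\,.
\end{equation}
The first of these is $O(\delta)$ when two of its arguments become collinear. The second is a pure phase for real momenta. Every entry has dimension $4-n$ and all helicities positive.

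\begin{table}[ht]
\caption{Ambiguities which appear when one condition is dropped}
\label{tab}
\centering
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{|l|c|c|}\hline
Condition dropped & $n$ & Ambiguity\\ \hline
At least six legs & $5$ & $\dfrac{\varepsilon(1234)}{\ab{12}\ab{23}\ab{34}\ab{45}\ab{51}}$\\[4pt] \hline
Matched pairs cover five legs & $\ge6$ & $\dfrac{\varepsilon(abcd)}{\ab{12}\ab{23}\cdots\ab{n1}}$\\[4pt] \hline
Multi-particle poles matched & $6$ & $\dfrac{\phi}{t_{123}}$\\[4pt] \hline
Only adjacent poles & $6$ & $\dfrac{\varepsilon(1234)\,\varepsilon(1256)}{[12]^2\prod_{j=3}^6\ab{1j}\ab{2j}}$\\[6pt] \hline
Cuts matched & $6$ & $\phi\,\dfrac{\ln(t_{123}/t_{234})}{t_{123}-t_{234}}$\\[4pt] \hline
\end{tabular}
\end{table}

The first entry is the known five-point ambiguity~\cite{BCDK,BDK96}. The second is finite whenever two of the legs $a,b,c,d$ become collinear, and is $O(1/\delta)$ in the other limits. Two collinear limits are therefore not enough in general, so the number three in the Corollary cannot be lowered.

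The other entries are finite in every real collinear limit. The fourth shows that without colour ordering the collinear conditions no longer suffice, although the soft conditions of Lemma~1 still do. The fifth shows that factorisation alone cannot determine the coefficients of the logarithms, so some information from the cuts is indispensable.

\section{Conclusions}

With six or more legs, the cuts and the real factorisation of a planar amplitude determine its rational terms, at any loop order. For gluons three collinear limits are enough. At one loop the same mechanism gives a recursion relation for arbitrary helicities, which needs neither the complex two-particle channels nor any dynamical information about large shifts. Together with the algebraic extraction of integral coefficients, it yields all one-loop gluon amplitudes from four-dimensional trees and the four- and five-point results.

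We have not evaluated the recursion numerically, and we make no claim about its speed compared with $D$-dimensional unitarity. Since eq.~(\ref{largez}) uses only dimensional analysis, it also holds for the rational terms of two-loop amplitudes, which are a natural next application.

\end{document}
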